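\documentclass[11pt]{article}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\wt}[1]{\lVert#1\rVert}

\title{Almost $k$-covers of the hypercube with $n+O(k)$ hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,k)$ be the least number of affine hyperplanes in $\R^n$ that miss
the origin and cover every other vertex of the Boolean cube at least $k$
times.  Clifton and Huang conjectured that $f(n,k)=n+\binom k2$ for large
$n$, whereas the polynomial method gives only $f(n,k)\ge n+2k-3$.  We show
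that the polynomial bound has the correct order in $k$:
\[
 f(n,k)=n+\Theta(k)
\]
whenever $n$ exceeds a fixed polynomial in $k$.  The excess $f(n,k)-n$ is
known to be at least $k\ln k-k$ when $n=k$, so for large $k$ it must fall
as the dimension grows.

The construction works over every field of characteristic other than $2$.
In characteristic $2$ the excess is unbounded in $n$ for each $k\ge3$.  For
the grid $\{0,1,\ldots,m\}^n$ we likewise obtain $mn+\Theta(mk)$ in large
dimension, with absolute implied constants.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $F$ be a field.  An \emph{almost $k$-cover} of $\cube$ is a multiset of
affine hyperplanes in $F^n$, none through the origin, such that each
nonzero vertex lies on at least $k$ of them.  Write $f_F(n,k)$ for the least
size of such a cover, and call $f_F(n,k)-n$ the \emph{excess}.

Alon and F\"uredi proved that $f_F(n,1)=n$ \cite{AF}.  Clifton and Huang
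\cite{CH} showed that
\[
 f_\R(n,k)\le n+\binom k2,
\]
with equality for $k\le3$ and $n\ge2$.  They conjectured equality for every
$k$ and all sufficiently large $n$.  The product of the equations of a cover
vanishes to order at least $k$ at every nonzero vertex, but does not vanish
at the origin.  Sauermann and Wigderson \cite{SW} found the least degree of a
real polynomial with these properties, and deduced that
\begin{equation}\label{eq:SW}
 f_\R(n,k)\ge n+2k-3\qquad(k\ge2,\ n\ge2k-3).
\end{equation}
Menezes \cite{Menezes} solved the polynomial problem over every field for
$n\ge k-1$.  In odd characteristic that result gives $f_F(n,k)\ge n+2k-4$.

These theorems leave open how much the degree must increase if the polynomial
is required to split into linear factors.  Our main result is that the excess
increases by at most a constant factor.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every field $F$ of
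characteristic other than $2$, every $k\ge2$, and every $n\ge Ck^{14}$,
\begin{equation}\label{eq:main}
 \boxed{\ f_F(n,k)\le n+500k.\ }
\end{equation}
Consequently $f_F(n,k)=n+\Theta(k)$ in this range.
\end{theorem}

In particular, the Clifton--Huang conjecture fails for every $k\ge1002$.
We have not optimized the constants or the exponent.

If $0,1,\ldots,m$ are distinct in $F$, define $f_F^{(m)}(n,k)$ in the same
way for the grid $\{0,1,\ldots,m\}^n$.  Huang, Wang, and Wang \cite{HWW}
proved that, for $k\ge3$ and $n\ge k-1$,
\begin{equation}\label{eq:HWW}
 mn+(m+1)(k-1)-1\le f_\R^{(m)}(n,k)\le mn+m\binom k2.
\end{equation}
Again the lower bound has the correct order.

\begin{theorem}\label{thm:grid}
For every $m\ge1$ there is a constant $C_m$ with the following property.  If
$F$ has characteristic $0$ or greater than $2m$, if $k\ge2$, and if
$n\ge C_mk^{14}$, then
\[
 f_F^{(m)}(n,k)\le mn+2000mk.
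\]
\end{theorem}

The restriction on the field in Theorem~\ref{thm:main} is necessary.

\begin{corollary}[Characteristic]\label{cor:char}
Let $k\ge3$.  The excess $f_F(n,k)-n$ is bounded as $n\to\infty$ if and only
if $F$ does not have characteristic $2$.
\end{corollary}

Some restriction on the dimension is also necessary.  By solving the
fractional covering problem, Clifton and Huang proved that
\begin{equation}\label{eq:LP}
 f_\R(n,k)\ge\left(1+\frac12+\cdots+\frac1n\right)k
\end{equation}
for all $n$ and $k$ \cite[Theorem~1.2]{CH}.  Thus the excess is at least
$k\ln k-k$ at $n=k$.  Theorem~\ref{thm:main} shows that this lower bound does
not persist in higher dimensions.

\begin{corollary}[Repeated values]\label{cor:plateau}
For every $k\ge2$, there are at least $k\ln k-501k$ integers $n\ge k$ such
that
\[
 f_\R(n+1,k)=f_\R(n,k).
\]
\end{corollary}

The cover in Theorem~\ref{thm:main} encodes a computation.  We read the
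coordinates of a vertex as the values on the wires of a circuit, and a
hyperplane through the vertex as a fault.  Each coordinate comes with one
hyperplane, so the circuit can be large without contributing to the excess.
It has $O(k)$ stages, and each stage has one additional hyperplane.

The stages pass along a list of bits.  A stage without faults that receives
a nonzero list returns a nonzero list with fewer ones.  Hence a list with
$O(k)$ ones cannot pass through many such stages.  A fault may erase the list.
However, every fault in the circuit is detected by a linear form, and these
forms are recorded, with much redundancy, in further coordinates.  Reading the
record supplies the next stage with a new nonzero list, and adds only $O(1)$
ones per fault.  The first stage reads the records of all stages, including
the last.  This feedback starts the process at every nonzero vertex.

\paragraph{Relation to earlier work.}
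Alon showed by a Ramsey argument that the conjectured value $n+\binom k2$ is
correct, for large $n$, among covers that contain all the hyperplanes $x_i=1$;
see \cite[\S4]{CH}.  Huang, Wang, and Wang \cite{HWW} improve the
Clifton--Huang construction in some dimensions $n<\lfloor k^2/4\rfloor$.
Das, Djaljapayan, Lin, and Yu \cite{DDLY} refine \eqref{eq:LP} and obtain
exact values when $n=6$.  Bishnoi, Boyadzhiyska, Das, and M\'esz\'aros
\cite{BBDM} identified almost $k$-covers over $\mathbb F_2$ with binary linear
codes and applied the Hamming bound.  The negative half of
Corollary~\ref{cor:char} is essentially their observation.

The proof of the upper bounds uses no earlier covering theorem.  The idea of
computing with unreliable components goes back to von Neumann \cite{vN}.
Lemma~\ref{lem:routes} is a version of the standard random construction of
expanders, and Lemma~\ref{lem:record} uses the unique-neighbor argument
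familiar from expander codes \cite{SS}.

Section~\ref{sec:cell} introduces the one component from which the circuit is
built, and Section~\ref{sec:lists} derives two operations on lists.
Section~\ref{sec:boards} shows how to record and read faults.
Theorems~\ref{thm:main} and~\ref{thm:grid} are proved together in
Section~\ref{sec:cover}, and the corollaries in
Section~\ref{sec:consequences}.

\section{A self-checking cell}\label{sec:cell}

Fix $m\ge1$; the cube is the case $m=1$.  Until the end of
Section~\ref{sec:cover}, all variables range over $\{0,1,\ldots,m\}$ and all
arithmetic is in $\mathbb Z$.  Statements about values refer to an arbitrary
fixed assignment of the variables.  A value is \emph{Boolean} if it is $0$
or $1$.  Write $y^+=\max\{y,0\}$, and put
\[
 R=\{-m,\ldots,2m\}\setminus\{0\},\qquad |R|=3m.
\]

A \emph{low wire} is a variable or the constant $0$.  A \emph{high wire} is an
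expression $1-y$, where $y$ is a low wire.  Thus a low wire takes values in
$[0,m]$, and a high wire takes values at most $1$.  A nonconstant wire is
Boolean exactly when its variable is.

\begin{definition}
Let $a$ be a low wire and let $b$ be a wire of either kind.  A \emph{cell} with
inputs $(a,b)$ has seven further wires, each on a new variable: low wires
$w_1,w_2,p_1,p_2$, and wires $c,q_1,q_2$ of the same kind as $b$.  Put
$s=a+b-c$.  The seven \emph{equations} of the cell are
\begin{equation}\label{eq:cell}
\begin{gathered}
 a+b+c=1,\qquad 2w_1+s=2,\qquad w_2+(s-w_1)=1,\\
 p_i+(a-w_i)=1,\qquad q_i+(b-w_i)=1\qquad(i=1,2).
\end{gathered}
\end{equation}
Its five \emph{checks} are the forms
\begin{equation}\label{eq:checks}
 w_i+p_i-a,\qquad w_i+q_i-b\quad(i=1,2),\qquad p_1+q_2-c.
\end{equation}
The cell is \emph{good} if its nine wires are Boolean and none of its equations
holds; otherwise it is \emph{bad}.  It is \emph{balanced} if all its checks
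vanish.
\end{definition}

The equations will be hyperplanes of the cover.  For either kind of $b$, each
check can be written as $y_1+y_2-y_3$ with low wires $y_1,y_2,y_3$.  Hence a
check has no constant term, and its value lies in $R\cup\{0\}$.

\begin{lemma}[Cells]\label{lem:cell}
Every cell has the following properties.
\begin{enumerate}
\item At the origin, the two sides of each equation in \eqref{eq:cell} differ
      by $1$ or $2$.
\item If the cell is good, then it is balanced.
\item If the cell is balanced, then
\[
 a+b=c+w_1+w_2,\qquad w_i\le a,\qquad q_i=b-w_i.
\]
      Moreover, $w_i\le b$ if $b$ is low, and $w_1+w_2\ge a+b-1$ if $b$ is high.
\item If the cell is balanced and the variables in its inputs vanish, then its
      seven new variables vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
At the origin $a=w_i=p_i=s=0$ and $b=c=q_i\in\{0,1\}$.  Substitution gives
part 1.

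Suppose that the cell is good.  Since $a+b+c\ne1$, the triple $(a,b,c)$ is one
of $000$, $101$, $011$, $111$, $110$.  The corresponding values of $s$ are
$0,0,0,1,2$.  Since $2w_1+s\ne2$, we have $w_1=0$ when $s=0$ and $w_1=1$ when
$s=2$.  Thus $s-w_1$ is Boolean in every case.  Two Boolean values whose sum is
not $1$ are equal, so $w_2=s-w_1$.  Now either $s=0$ and $w_1=w_2=0$, or
$a=b=1$.  Hence $a-w_i$ and $b-w_i$ are Boolean, which forces $p_i=a-w_i$ and
$q_i=b-w_i$.  Finally, $p_1+q_2=a+b-s=c$.  This proves part 2.

The identities in part 3 follow from the vanishing of \eqref{eq:checks}.  The
inequalities hold because $p_i\ge0$, because $q_i\ge0$ when $b$ is low, and
because $c\le1$ when $b$ is high.  In part 4, $a=0$ gives $w_i=p_i=0$, and then
$q_1=q_2=c=b$.  These are the values of the wires at the origin.
\end{proof}

\section{Merges and filters}\label{sec:lists}

Let $X=(x_1,\ldots,x_M)$ be a list of low wires.  Its \emph{weight} is
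$\wt X=x_1+\cdots+x_M$.

A \emph{merge} of $X$ is a chain of $M$ cells.  Put $c_0=0$.  The $i$th cell
has inputs $(x_i,c_{i-1})$, and $c_i$ is its wire $c$.  The \emph{head} of the
merge is the low wire $c_M$.  The \emph{output} is the list $X'$, of length
$M+1$, that consists of the head and the wire $w_1$ of every cell.

\begin{lemma}[Merging]\label{lem:merge}
Suppose that a merge of $X$ has $g$ bad cells.
\begin{enumerate}
\item One has $\wt{X'}\le\wt X+2mg$.
\item If all its cells are balanced and $\wt X\le1$, then $c_M=\wt X$.
\item If all its cells are balanced and $\wt X\ge1$, then $\wt{X'}\ge1$.  If in
      addition $c_M=0$, then $\wt{X'}\le\wt X-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the $i$th cell is good, then $c_i+w_1\le x_i+c_{i-1}$ by
Lemma~\ref{lem:cell}.  In any cell, $c_i+w_1\le2m$.  Summing over the cells
gives part 1.

A balanced cell of the merge with a zero input has $w_1=w_2=0$, so
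$c_i=x_i+c_{i-1}$.  Part 2 follows by induction on $i$.

Part 3 is clear if $c_M\ge1$, so suppose that $c_M=0$.  Take the last cell whose
inputs $a,b$ are not both zero.  Its wire $c$ vanishes, since it is either the
head or an input of the next cell.  Hence $w_1+w_2=a+b$.  As
$w_1,w_2\le\min\{a,b\}$, this cell has $w_1=w_2=a=b\ge1$.  Thus $\wt{X'}\ge1$.
Summing the identities $a+b=c+w_1+w_2$ over all cells shows that
$\wt X-\wt{X'}$ is the sum of the wires $w_2$, which is also at least $1$.
\end{proof}

Now let $b$ be a high wire.  A \emph{filter} of $X$ with \emph{control} $b$ is
again a chain of $M$ cells.  Put $b_0=b$.  The $i$th cell has inputs
$(x_i,b_{i-1})$, and $b_i$ is its wire $q_1$.  The \emph{output} is the list $Y$,
of length $2M$, that consists of the wires $w_1,w_2$ of every cell.

\begin{lemma}[Filtering]\label{lem:filter}
Suppose that a filter of $X$ with control $b$ has $g$ bad cells.
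\begin{enumerate}
\item One has $\wt Y\le\wt X+1+3mg$.
\item If $g=0$, and if $b=0$ or $\wt X=0$, then $\wt Y=0$.
\item If all its cells are balanced, $b=1$, and $\wt X\ge1$, then $\wt Y\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the $i$th cell is good, then its wires are Boolean, $w_1+b_i=b_{i-1}$, and
$w_2\le x_i$.  Hence
\[
 w_1+w_2+b_i^+\le x_i+b_{i-1}^+.
\]
In any cell the left side is at most $2m+1\le3m$.  Since $b_0^+\le1$, summing
gives part 1.

A good cell has $q_1,q_2\ge0$, and so $w_1,w_2\le\min\{x_i,b_{i-1}\}$.  It also
has $0\le b_i\le b_{i-1}$.  This proves part 2.

For part 3, let $i$ be least with $x_i\ge1$.  All earlier cells have $w_1=0$, so
$b_{i-1}=1$.  By Lemma~\ref{lem:cell}, the $i$th cell has $w_1+w_2\ge x_i\ge1$.
\end{proof}

\section{Recording and reading the checks}\label{sec:boards}

We next record the values of many checks in a much smaller number of variables.
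This saving will allow a circuit to read the record of its own checks.

Let $K,L,Q$ be positive integers.  Take disjoint sets $V_0,\ldots,V_L$ of $Q$
vertices each, and draw an edge from every vertex of $V_{i-1}$ to every vertex
of $V_i$.  A \emph{route} is a directed path from $V_0$ to $V_L$.

\begin{lemma}[Sparse routes]\label{lem:routes}
If $Q\ge(L+1)K(2n)^{1/4}$, then there is a family of $n$ routes such that every
subfamily of $t\le K$ routes satisfies
\begin{equation}\label{eq:sparse}
 \sum_v\bigl(d(v)-1\bigr)^+\le4t,
\end{equation}
where $d(v)$ is the number of routes of the subfamily through $v$.
\end{lemma}

\begin{proof}
Choose all vertices of all $n$ routes independently and uniformly from their
layers.  Fix a subfamily of size $t$, with $1\le t\le K$, and reveal its
$(L+1)t$ choices one at a time.  The sum in \eqref{eq:sparse} counts the choices
that repeat an earlier vertex.  Given the earlier choices, a repetition has
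probability at most $K/Q$.  Since $\binom{(L+1)t}{4t}\le(e(L+1)/4)^{4t}$, the
probability of at least $4t$ repetitions is at most
\[
 \binom{(L+1)t}{4t}\left(\frac KQ\right)^{4t}
 \le\left(\frac{(L+1)K}Q\right)^{4t}\le(2n)^{-t}.
\]
There are at most $n^t$ subfamilies of size $t$, and $\sum_{t=1}^K2^{-t}<1$.
\end{proof}

\begin{definition}
A \emph{board} has a variable $u_{\varepsilon,r}$ for every edge $\varepsilon$
and every $r\in R$.  The $3m$ variables on an edge form its \emph{register}.
Suppose that some checks have been assigned distinct members of the family in
Lemma~\ref{lem:routes}.  Let $\sigma_\varepsilon$ be the sum of those checks
whose routes contain $\varepsilon$.  The board \emph{records} these checks by
means of the equations
\begin{equation}\label{eq:register}
 r\,u_{\varepsilon,r}+\sigma_\varepsilon=r,
\end{equation}
one for each of its variables.
\end{definition}

The checks may involve the variables of the board itself.  A \emph{defect} of a
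register is a non-Boolean variable in it, or one of its equations
\eqref{eq:register} that holds.  A register is \emph{good} if it has no defect,
and \emph{bad} otherwise.  In a good register,
\begin{equation}\label{eq:good-register}
 \sigma_\varepsilon=0\ \Longrightarrow\ u_{\varepsilon,r}=0\text{ for all }r,
 \qquad
 \sigma_\varepsilon=r\in R\ \Longrightarrow\ u_{\varepsilon,r}=1.
\end{equation}
Call a check, and its route, \emph{active} if its value is nonzero.  In the rest
of this section, $t$ is the number of active checks recorded by the board, $h$
is the total number of defects, and $d(v)$ is the number of active routes
through $v$.  The board is \emph{nonzero} if one of its variables is nonzero.

\begin{lemma}[Recording]\label{lem:record}
If $1\le t\le K$ and $h<L-4K$, then the board is nonzero.
\end{lemma}

\begin{proof}
Take an active route.  By \eqref{eq:sparse}, at most $4K$ of its $L$ edges end at
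a vertex with $d(v)\ge2$.  At most $h$ carry a bad register.  Any remaining edge
$\varepsilon$ lies on exactly one active route, so $\sigma_\varepsilon\in R$.
Now apply \eqref{eq:good-register}.
\end{proof}

One active check can make $L$ registers nonzero.  We need a list in which it
contributes only $O(m)$ to the weight.  We obtain it by looking for the places
where a path of nonzero registers stops.

A \emph{reader} of the board consists of the following cells at each vertex
$v\notin V_0$.  For each $r\in R$, merge the list of variables
$u_{\varepsilon,r}$ on the edges leaving $v$, and call the head $o_{v,r}$.  If
$v\in V_L$, this list is empty and $o_{v,r}$ is the constant $0$.  Let $A_v$ be
the list of all variables on the edges entering $v$.  Pass $A_v$ through $3m$
filters in succession, with controls $1-o_{v,r}$ for $r\in R$, and call the
result $D_v$.  The \emph{output} $D$ of the reader is the concatenation of the
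lists $D_v$.

The lists $A_v$ have total length $3mLQ^2$.  Thus the merges use at most
$3mLQ^2$ cells, and the filters use $3mLQ^2(2^{3m}-1)$.  Put
\begin{equation}\label{eq:B}
 B=3m\,8^mLQ^2.
\end{equation}
Then a reader has at most $B$ cells, and its output has length $B$.  Its
definition does not depend on which checks the board records.

\begin{proposition}[Reading]\label{prop:read}
Suppose that a reader has $g$ bad cells.
\begin{enumerate}
\item If all its cells are balanced and the board is nonzero, then $\wt D\ge1$.
\item If $t\le K$, then $\wt D\le m(42t+16h+9g)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For part 1, choose a vertex $v$ with $\wt{A_v}\ge1$ in the last possible layer.
All registers on edges leaving $v$ vanish, so every $o_{v,r}$ is zero by
Lemma~\ref{lem:merge}.  Every filter at $v$ therefore has control $1$, and
Lemma~\ref{lem:filter} gives $\wt{D_v}\ge1$.

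For part 2, call a vertex $v\notin V_0$ \emph{irregular} if at least one of the
following holds:
\begin{enumerate}
\item[(a)] $d(v)\ge2$;
\item[(b)] $v\in V_L$ and $d(v)\ge1$;
\item[(c)] an edge entering or leaving $v$ carries a bad register;
\item[(d)] one of the cells at $v$ is bad.
\end{enumerate}
By \eqref{eq:sparse}, the number $I$ of irregular vertices satisfies
\begin{equation}\label{eq:irregular}
 I\le4t+t+2h+g.
\end{equation}

We claim that $\wt{D_v}=0$ at every other vertex.  If $d(v)=0$, then
$\wt{A_v}=0$ by \eqref{eq:good-register}, and Lemma~\ref{lem:filter} applies.
If $d(v)=1$, then the active route through $v$ leaves it along an edge
$\varepsilon$.  On this edge $\sigma_\varepsilon=r$ for some $r\in R$, and on
all other edges leaving $v$ the corresponding sum is zero.  By
\eqref{eq:good-register}, the list merged to form $o_{v,r}$ has weight $1$.
Lemma~\ref{lem:merge} gives $o_{v,r}=1$.  One filter at $v$ thus has control $0$.
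By Lemma~\ref{lem:filter}, its output vanishes, as do the outputs of the filters
after it.  This proves the claim.

If $v$ is irregular and has $g_v$ bad cells, then $3m$ applications of
Lemma~\ref{lem:filter} give
\[
 \wt{D_v}\le\wt{A_v}+3m+3mg_v.
\]
A good register has weight at most $3m$, and it vanishes unless its edge lies on
an active route.  Hence the good registers contribute at most $3m\,d(v)$ to
$\wt{A_v}$.  By \eqref{eq:sparse}, the sum of $d(v)$ over the irregular vertices
is at most $I+4t$.  A register with $j\ge1$ defects has weight at most
$3m+(m-1)j\le4mj$, so the bad registers contribute at most $4mh$ in all.
Therefore
\[
 \wt D\le3m(I+4t)+4mh+3mI+3mg.
\]
Substituting \eqref{eq:irregular} proves part 2.
\end{proof}

\section{The cover}\label{sec:cover}

Put $\mu=1$ if $m=1$, and $\mu=4$ if $m\ge2$.  Both upper bounds follow from one
statement over the integers.

\begin{theorem}[Integral cover]\label{thm:integral}
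For every $m\ge1$ there is a constant $C_m$ with the following property.  If
$k\ge2$ and $n\ge C_mk^{14}$, then there is a list of at most $mn+500\mu mk$
affine forms in $\mathbb Z[x_1,\ldots,x_n]$ such that:
\begin{enumerate}
\item each constant term is nonzero and has absolute value at most $2m$;
\item at each nonzero point of $\{0,1,\ldots,m\}^n$, at least $k$ of the forms
      vanish.
\end{enumerate}
\end{theorem}

\begin{proof}
Set
\[
 K=20k,\qquad L=81k,\qquad S=465\mu mk,\qquad
 Q=\bigl\lceil(L+1)K(2n)^{1/4}\bigr\rceil,
\]
and fix $n$ routes as in Lemma~\ref{lem:routes}.

\medskip\noindent\emph{The variables.}
Begin with the variables of $S$ disjoint boards.  Then build $S$ \emph{stages} in
order.  Stage $1$ contains one reader of each of the $S$ boards.  For $j\ge2$,
stage $j$ contains one new reader of board $j-1$.  Let $E_j$ be the
concatenation of the outputs of the readers in stage $j$.  Let $P_0$ be the empty
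list.  Stage $j$ ends with a merge of the concatenated list
\[
 X_j=(P_{j-1},E_j).
\]
Call the head of this merge $z_j$, and call its output $P_j$.

With $B$ as in \eqref{eq:B}, the list $X_j$ has length $(S+j-1)B+j-1\le3SB$.
Each stage thus has at most $4SB$ cells.  The number of variables so far is at
most
\[
 SB+28S^2B=O_m(k^3Q^2)=O_m\bigl(k^7\sqrt n\bigr).
\]
Choose $C_m\ge1$ so that this is at most $n$ whenever $n\ge C_mk^{14}$.  Add cells
with inputs $(0,0)$ to stage $1$ until the number $N$ of variables satisfies
$n\le N\le n+6$.  No other cell uses their wires.

A board variable is an input of at most two cells in each of at most two readers.
Any other variable belongs to the cell that created it and occurs in an input of
at most one more.  Hence every variable occurs in at most four cells.

\medskip\noindent\emph{The equations.}
There are at most $5N/7\le n$ checks.  Assign distinct members of our family of
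routes to them, and let board $j$ record the checks of all cells in stage $j$.
Take the following equations:
\begin{enumerate}
\item[(i)] $x=i$, for every variable $x$ and every $2\le i\le m$;
\item[(ii)] the equations \eqref{eq:cell} of every cell;
\item[(iii)] the equations \eqref{eq:register} of every board;
\item[(iv)] $z_j=1$, for $1\le j\le S$.
\end{enumerate}
Types (ii) and (iii) together contain one equation per variable.  The total number
of equations is therefore
\[
 mN+S\le mn+6m+465\mu mk\le mn+500\mu mk.
\]
Our forms are the differences of the two sides.  Their constant terms satisfy
condition 1, by Lemma~\ref{lem:cell} and because checks have no constant term.

We show that every nonzero point of $\{0,1,\ldots,m\}^N$ satisfies at least $k$
equations.  Setting $N-n$ variables equal to zero will then complete the proof.
Suppose, to the contrary, that some nonzero point satisfies at most $k-1$.  At
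this point let $g$, $t$, and $h$ be the total numbers of bad cells, active checks,
and defects.  A non-Boolean variable satisfies an equation of type (i) and occurs
in at most four cells; when $m=1$ there is no such variable.  Good cells have no
active check.  Hence
\begin{equation}\label{eq:budget}
 g\le\mu(k-1),\qquad t\le5g<K,\qquad h\le k-1<L-4K.
\end{equation}

\medskip\noindent\emph{Every balanced stage receives a nonzero list.}
Call a stage \emph{balanced} if all its cells are.  By \eqref{eq:budget} and
Lemma~\ref{lem:record}, board $j$ is nonzero whenever stage $j$ is not balanced.
If all boards were zero, then all cells would be balanced.  Applying part 4 of
Lemma~\ref{lem:cell} to the cells in the order of their construction would show
that every variable vanishes.  Thus some board is nonzero.

We prove by induction on $j$ that
\begin{equation}\label{eq:alive}
 \wt{X_j}\ge1\qquad\text{whenever stage $j$ is balanced.}
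\end{equation}
Stage $1$ reads every board, so the case $j=1$ follows from
Proposition~\ref{prop:read}.  Let stage $j\ge2$ be balanced.  If stage $j-1$ is
also balanced, then $\wt{X_{j-1}}\ge1$, and Lemma~\ref{lem:merge} gives
$\wt{P_{j-1}}\ge1$.  Otherwise board $j-1$ is nonzero, and
Proposition~\ref{prop:read} gives $\wt{E_j}\ge1$.  This proves \eqref{eq:alive}.

\medskip\noindent\emph{Counting the stages.}
Call stage $j$ \emph{quiet} if it is balanced and $z_j=0$.  By \eqref{eq:alive}
and Lemma~\ref{lem:merge}, a quiet stage satisfies
\[
 \wt{P_j}\le\wt{P_{j-1}}+\wt{E_j}-1.
\]
An arbitrary stage, with $g_j$ bad cells, satisfies
\[
 \wt{P_j}\le\wt{P_{j-1}}+\wt{E_j}+2mg_j.
\]
Since $\wt{P_0}=0$ and $\wt{P_S}\ge0$, there are at most $\sum_j\wt{E_j}+2mg$
quiet stages.  Every board has at most two readers, and distinct readers have
disjoint sets of cells.  Proposition~\ref{prop:read} therefore gives
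\[
 \sum_{j=1}^S\wt{E_j}\le2m(42t+16h)+9mg\le m(429g+32h).
\]
By \eqref{eq:budget}, the number of quiet stages is at most
\[
 m(431g+32h)\le463\mu m(k-1).
\]
At most $g$ stages are not balanced.  At most $k-1$ stages have $z_j\ne0$, since
a nonzero $z_j$ satisfies an equation of type (i) or (iv).  Consequently
\[
 S\le463\mu m(k-1)+g+k-1\le465\mu m(k-1),
\]
contrary to the choice of $S$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:grid}]
Let $F$ have characteristic $0$ or greater than $2m$, and regard the forms of
Theorem~\ref{thm:integral} as forms over $F$.  Their constant terms remain
nonzero, and their zeros on the grid remain zeros.  A form that is constant over
$F$ has no zero on the grid, so we may discard it.  The others define an almost
$k$-cover.  Its size is at most $mn+2000mk$, and at most $n+500k$ when $m=1$.

For the last assertion of Theorem~\ref{thm:main}, deleting $k-1$ hyperplanes from
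an almost $k$-cover leaves an almost $1$-cover.  Thus $f_F(n,k)\ge n+k-1$ by the
Alon--F\"uredi theorem.
\end{proof}

\section{Characteristic, dimension, and signs}\label{sec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
Theorem~\ref{thm:main} treats every characteristic except $2$.  Let $F$ have
characteristic $2$, and take an almost $k$-cover by hyperplanes
$\sum_ia_{ji}x_i=1$, $1\le j\le M$.  Choose an $\mathbb F_2$-linear map
$\tau:F\to\mathbb F_2$ with $\tau(1)=1$.  A vertex on the $j$th hyperplane also
satisfies $\sum_i\tau(a_{ji})x_i=1$.  Hence the matrix $(\tau(a_{ji}))$ sends each
nonzero vector of $\mathbb F_2^n$ to a vector of Hamming weight at least $k\ge3$.
As in \cite{BBDM}, we apply the Hamming bound.  The balls of radius $1$ about the
$2^n$ image vectors are disjoint, so $2^n(M+1)\le2^M$.  Therefore
$M-n\ge\log_2(n+1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plateau}]
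Restriction to a facet through the origin shows that $f_\R(n,k)$ is nondecreasing
in $n$.  Thus the excess falls by at most one in passing from $n$ to $n+1$, and it
falls exactly when $f_\R(n+1,k)=f_\R(n,k)$.  It is at least $k\ln k-k$ at $n=k$ by
\eqref{eq:LP}, and it is eventually at most $500k$.
\end{proof}

The same comparison shows that coefficients of both signs are essential.

\begin{proposition}[Nonnegative coefficients]\label{prop:nonnegative}
Let $n\ge k$.  An almost $k$-cover of $\cube$ by real hyperplanes
$\sum_ia_ix_i=1$ with all $a_i\ge0$ has at least $n+k\ln k-k$ members.
\end{proposition}

\begin{proof}
For $n=k$ this follows from \eqref{eq:LP}.  For $n>k$, take a hyperplane of the
cover through $(1,\ldots,1)$, and an index $i$ with $a_i>0$.  This hyperplane
contains no vertex with $x_i=0$, because the remaining coefficients are
nonnegative and have sum less than $1$.  Delete it, restrict the cover to
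$x_i=0$, and use induction.
\end{proof}

\section{Remarks and further directions}\label{sec:remarks}

\paragraph{The leading constant.}
For large $n$, the real excess lies between $2k-3$ and $500k$.  We do not know
whether \eqref{eq:SW} is eventually an equality, or even whether the excess is
eventually constant in $n$.  Our construction gives nothing new for small $k$.
In particular, it does not decide between $n+5$ and $n+6$ when $k=4$.

\paragraph{The dimension threshold.}
By \eqref{eq:LP}, a bound $f_\R(n,k)\le n+O(k)$ that holds for all $n\ge n_0(k)$
requires $n_0(k)\ge(1-o(1))k\ln k$.  Theorem~\ref{thm:main} allows
$n_0(k)=O(k^{14})$.  It remains to decide whether $n_0(k)=O(k\log k)$ suffices.

\paragraph{Prescribed order at the origin.}
The polynomial theorems of \cite{SW,Menezes} also treat vanishing of order exactly
$\ell\le k-1$ at the origin.  Multiplying the product of our forms by $x_1^\ell$
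gives such a polynomial.  Under the hypotheses of Theorem~\ref{thm:main}, it is a
product of at most $n+501k$ linear factors.  Thus splitting changes the excess by
at most a constant factor for every $\ell$.

\begin{thebibliography}{99}

\bibitem{AF}
N.~Alon and Z.~F\"uredi,
Covering the cube by affine hyperplanes,
\emph{European J. Combin.} \textbf{14} (1993), 79--83.

\bibitem{BBDM}
A.~Bishnoi, S.~Boyadzhiyska, S.~Das, and T.~M\'esz\'aros,
Subspace coverings with multiplicities,
\emph{Combin. Probab. Comput.} \textbf{32} (2023), 782--795.

\bibitem{CH}
A.~Clifton and H.~Huang,
On almost $k$-covers of hypercubes,
\emph{Combinatorica} \textbf{40} (2020), 511--526.

\bibitem{DDLY}
S.~Das, V.~Djaljapayan, Y.-C.~R.~Lin, and W.-H.~Yu,
Stability for hyperplane covers,
arXiv:2306.07574.

\bibitem{HWW}
Z.~Huang, M.~Wang, and S.~Wang,
Covering the hypercube $mB^n$,
arXiv:2603.14262.

\bibitem{Menezes}
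D.~Menezes,
Characteristic drops for high-order vanishing on the hypercube,
arXiv:2609.19009.

\bibitem{SW}
L.~Sauermann and Y.~Wigderson,
Polynomials that vanish to high order on most of the hypercube,
\emph{J. London Math. Soc.} \textbf{106} (2022), 2379--2402.

\bibitem{SS}
M.~Sipser and D.~A.~Spielman,
Expander codes,
\emph{IEEE Trans. Inform. Theory} \textbf{42} (1996), 1710--1722.

\bibitem{vN}
J.~von Neumann,
Probabilistic logics and the synthesis of reliable organisms from unreliable
components, in \emph{Automata Studies}, Princeton University Press, 1956, 43--98.

\end{thebibliography}

\end{document}
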